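\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
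\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

\title{Uniform Symmetries of Stable Sheaf Cohomology for All Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorindo, Reed, Roshan Zamir, and Yu proved that the arithmetic complex $C_\bullet(x,1^d)$ is invariant under $x\mapsto -x-2d$. We show that this is the one-row case of a theorem about all skew shapes. To each shape we attach a complex over the ring of integer valued polynomials whose specializations compute stable sheaf cohomology on projective space. Rotating the shape reflects the variable, and transposing the shape reflects the variable and dualizes the complex. The duality between hooks and two column partitions extends accordingly. We also prove the reflection symmetry of $C_\bullet(x,1^{d-1},w)$ for every $w$, and we show that $C_\bullet(x,a,1,1)$ has such a symmetry exactly when $a+2$ is a Mersenne prime.
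\end{abstract}

\maketitle

\section{Introduction}

The cohomology of line bundles on flag varieties is given in characteristic zero by the Borel--Weil--Bott theorem. Over the integers or in positive characteristic it is largely unknown, although there are general results such as Kempf's vanishing theorem and Andersen's theorem on the first cohomology group; see \cite[II.4, II.5]{Jantzen}. A large family of these groups can be computed on projective space, as the cohomology of twists of $\Sch_\lambda\Omega$, where $\Sch_\lambda$ is a Schur functor and $\Omega$ is the cotangent sheaf.

Raicu and VandeBogert \cite{RV} proved that $H^i(\PP^n,\Sch_\lambda\Omega)$ does not depend on $n$ for $n\gg0$. They computed the resulting \emph{stable cohomology} $H^i_{st}(\Sch_\lambda\Omega)$ for hooks and for two column partitions by means of \emph{arithmetic complexes} $C_\bullet(w_0,\dots,w_d)$, and they found a duality between the two answers. The weight $w_0$ may be replaced by a variable $x$, which gives a complex over the ring $R\subset\Q[x]$ of integer valued polynomials. Gao, Raicu, and VandeBogert \cite[Conjecture 2.3]{GRV} conjectured that the duality comes from an isomorphism
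\begin{equation}\label{old}
C_\bullet(x,1^d)\cong C_\bullet(-x-2d,1^d)
\end{equation}
over $R$. Fiorindo, Reed, Roshan Zamir, and Yu \cite[Theorem 1.1]{FRRY} proved this with explicit matrices and binomial identities. The duality was later translated into a statement on extension groups in \cite{RV2}, again for hooks and two column partitions.

A hook is obtained by attaching a column to the left of a single row. We replace the row by an arbitrary skew shape $\theta=\nu/\kappa$, by which we mean a pair of partitions $\kappa\subseteq\nu$. In Section \ref{complexes} we define a bounded complex $C^\theta_\bullet(x)$ of finite free $R$-modules, well defined up to homotopy equivalence, with $C_\bullet^{(d)}(x)\cong C_\bullet(x,1^d)$. Write $\theta'=\nu'/\kappa'$ for the transpose of $\theta$. If $\nu$ is contained in the rectangle $(a^b)$, put $\nu^c=(a-\nu_b,\dots,a-\nu_1)$, and let $\theta^\circ=\kappa^c/\nu^c$ be the rotation of $\theta$ by a half turn inside this rectangle. We write $\simeq$ for homotopy equivalence, and $C_\bullet^\vee[d]$ for the complex with $\Hom(C_{d-k},R)$ in degree $k$.

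\begin{theorem}\label{main}
Let $\theta=\nu/\kappa$ be any skew shape with $d\geq1$ boxes, and let $\nu\subseteq(a^b)$. Over $R$ there are homotopy equivalences
\begin{enumerate}
\item[$i)$] $C^\theta_\bullet(x)\simeq C^{\theta^\circ}_\bullet(-x-d-a+b-1)$,
\item[$ii)$] $C^\theta_\bullet(x)\simeq C^{\theta'}_\bullet(-x-d-1)^\vee[d]$.
\end{enumerate}
If $\theta^\circ=\theta$, for instance if $\theta=(a^b)$, then the two complexes in $i)$ are isomorphic.
\end{theorem}

The isomorphism \eqref{old} is the case $\theta=(d)$, $a=d$, $b=1$ of part $i)$.

One can also ask how far \eqref{old} extends among the arithmetic complexes themselves. Call a sequence $\underline w=(w_1,\dots,w_d)$ of positive integers \emph{symmetric} if $C_\bullet(x,\underline w)\cong C_\bullet(c-x,\underline w)$ for some integer $c$. The last weight in \eqref{old} turns out to be arbitrary, while changing the other weights leads to arithmetic conditions.

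\begin{theorem}\label{weights}
Let $a,b,d,w$ be positive integers.
\begin{enumerate}
\item[$i)$] There is an isomorphism $C_\bullet(x,1^{d-1},w)\cong C_\bullet(-x-2d-w+1,1^{d-1},w)$.
\item[$ii)$] The pair $(a,b)$ is symmetric if and only if $a=1$, or $b=1$ and $a+1$ is prime.
\item[$iii)$] The triple $(a,1,1)$ is symmetric if and only if $a+2$ is a Mersenne prime.
\end{enumerate}
\end{theorem}

To state the consequences for cohomology, let $\W_\kappa$ be the Weyl functor, and abbreviate $(\Sch_\lambda\Omega)\otimes\cO(k)$ to $\Sch_\lambda\Omega(k)$. For projective space over $\Z$ and $n\gg0$, set
\begin{equation}\label{stable}
\RG_{st}(\lambda;\kappa)=\RHom_{\GL_{n+1}}\Big(\W_\kappa H^0(\PP^n,\cO(1)),\ \RG\big(\PP^n,\Sch_\lambda\Omega(|\kappa|)\big)\Big).
\end{equation}
Its cohomology is denoted by $H^i_{st}(\lambda;\kappa)$, and by $H^i_{st}(\lambda;\kappa)_\kk$ after derived base change to a field $\kk$. In characteristic zero it records the multiplicity of $\W_\kappa$ in the cohomology of the twist. For $\kappa=\emptyset$ it is $H^i_{st}(\Sch_\lambda\Omega)$. If $m$ is at least the number $\ell(\nu)$ of rows of $\nu$, let $\nu+1^m$ be the partition obtained by attaching a column of length $m$ to the left of $\nu$.

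\begin{theorem}\label{cohomology}
Let $\theta=\nu/\kappa$ have $d\geq1$ boxes and let $m\geq\ell(\nu)$. The following statements hold for all $i$.
\begin{enumerate}
\item[$i)$] $H^i_{st}(\nu+1^m;\kappa)\cong H_{m+d-i}(C^\theta_\bullet(m))$, and this group is finite.
\item[$ii)$] Suppose that $\nu\subseteq(a^b)$ and $m\geq b$. Put $m'=m+a-b$ and $\tilde\nu/\tilde\kappa=(\theta^\circ)'$. Then
\[H^i_{st}(\nu+1^m;\kappa)\cong H_{st}^{m+m'+d+1-i}(\tilde\nu+1^{m'};\tilde\kappa).\]
In particular, for all $a,b\geq1$ and $c\geq0$ one has, over $\Z$,
\[H^i_{st}\big(\Sch_{((a+1)^b,1^c)}\Omega\big)\cong H_{st}^{(a+1)(b+1)+2c-i}\big(\Sch_{((b+1)^a,1^c)}\Omega\big).\]
\item[$iii)$] Let $\kk$ have characteristic $p>0$. If $m'\geq\nu_1$ and $m+m'+d+1$ is divisible by a power $p^r>d$, then
\[H^i_{st}(\nu+1^m;\kappa)_\kk\cong H^{m+m'+d-i}_{st}(\nu'+1^{m'};\kappa')_\kk^*.\]
\end{enumerate}
\end{theorem}

The case $b=1$ of the last formula in $ii)$ is the identification of hooks with two column partitions from \cite{FRRY}. Every partition with at least two columns has the form $\nu+1^m$, so $iii)$ applies to all of them.

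Our proofs are geometric. We express the complexes as equivariant cohomology of $\PP^n\times\PP^n$ with supports in the diagonal, and the reflection comes from exchanging the two factors. In characteristic zero this idea is familiar as the formal adjoint of an invariant differential operator, and as the duality for Verma modules of Arkhipov and Soergel \cite{Arkhipov,Soergel}. The use of local cohomology to realize Verma modules goes back to Kempf \cite{Kempf}. For the transposition we use the characteristic-free form of Kapranov's dual exceptional collections, due to Buchweitz, Leuschke, and Van den Bergh \cite{BLV} and to Efimov \cite{Efimov}.

\section{Arithmetic Complexes}\label{complexes}

For a complex $C_\bullet(x)$ of free $R$-modules, $C_\bullet(m)$ denotes the complex of abelian groups obtained by evaluating at $m\in\Z$. Evaluation at a complex number similarly gives a complex of vector spaces. We use the conventions $C^i=C_{-i}$ and $C[j]^i=C^{i+j}$. For complexes of abelian groups, $\simeq$ means isomorphism in the derived category, and duals and tensor products are derived.

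We first recall the complexes of \cite{RV,GRV,FRRY}. Their basis elements are obtained by cutting edges of a path with vertex weights $x,w_1,\dots,w_d$. We label an edge by the total weight to its right.

\begin{definition}\label{arith}
For positive integers $w_1,\dots,w_d$, put
\[S=\{w_i+\dots+w_d: 1\leq i\leq d\},\qquad N=x+w_1+\dots+w_d.\]
The complex $C_\bullet(x,\underline w)$ has a basis $\{f_T\}_{T\subseteq S}$, with $f_T$ in degree $d-|T|$, and
\[\partial f_T=\sum_{t\in S\setminus T}(-1)^{\#\{s\in T\,:\,s>t\}}\binom{t^+-t^-}{t-t^-}f_{T\cup\{t\}}.\]
Here $t^-$ is the largest element of $T$ below $t$, or $0$ if there is none, and $t^+$ is the smallest element of $T$ above $t$, or $N$ if there is none.
\end{definition}

\begin{example}
For $d=w=2$, the following diagram gives an isomorphism from $C_\bullet(x,1,2)$ to $C_\bullet(-x-5,1,2)$, as predicted by Theorem \ref{weights} $i)$.
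\[\begin{tikzcd}[ampersand replacement=\&, column sep=7em, row sep=4em]
R \arrow{r}{\left(\begin{smallmatrix}\binom{x+3}{2}\\ \binom{x+3}{3}\end{smallmatrix}\right)} \arrow{d}[swap]{1} \& R^2 \arrow{r}{(x+1,\ -3)} \arrow{d}{\left(\begin{smallmatrix}1&0\\-1&-1\end{smallmatrix}\right)} \& R \arrow{d}{-1}\\
R \arrow{r}[swap]{\left(\begin{smallmatrix}\binom{x+3}{2}\\ -\binom{x+4}{3}\end{smallmatrix}\right)} \& R^2 \arrow{r}[swap]{(-x-4,\ -3)} \& R
\end{tikzcd}\]
\end{example}

The complexes for general shapes are built from polynomial functors. Let $\Pol_e$ be the category of strict polynomial functors of degree $e$ over $\Z$ with finitely generated values. Our conventions are $\Sch_{(e)}=\Sym^e$ and $\W_\lambda(V)=\Sch_\lambda(V^*)^*$, so that $\W_{(e)}$ is the divided power $D^e$. We use three standard facts; see \cite{AB88}, \cite[II.B]{Jantzen}, and \cite[Chapter 8]{Krause}.
\begin{enumerate}
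\item[(F1)] $\RHom(\W_\lambda,\Sch_\mu)$ is $\Z$ if $\lambda=\mu$ and is zero otherwise. This holds in $\Pol_e$, and for rational $\GL_n$-modules when $n\geq\ell(\lambda)$.
\item[(F2)] The $\Sch_\mu$ generate $D^b(\Pol_e)$ as a triangulated category. The cone of the canonical map $\W_\lambda\to\Sch_\lambda$ lies in the subcategory generated by the $\Sch_\mu$ with $\mu<\lambda$. Both statements also hold with $\W_\mu$ in place of $\Sch_\mu$.
\item[(F3)] $\W_\lambda$ has a finite resolution by finite sums of tensor products of divided powers, and these are projective. $\Sch_\lambda$ has a finite resolution by finite sums of tensor products of exterior powers.
\end{enumerate}
Testing on $X=\Sch_\mu$ shows that, for all $X\in D^b(\Pol_e)$,
\begin{equation}\label{rank}
\RHom(\W_\lambda,X)\simeq\RHom_{\GL_n}\big(\W_\lambda(\Z^n),X(\Z^n)\big)\qquad\text{if }n\geq\ell(\lambda).
\end{equation}
In particular, for $n\geq e$ we may regard $D^b(\Pol_e)$ as a full triangulated subcategory of the derived category of $\GL_n$-modules.

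Let $n\geq1$, $L=\Z$, $V=\Z^n$, $E=L\oplus V$, and $G=\GL(E)$. Let $P\subset G$ be the stabilizer of $L$. Its unipotent radical is $U=\Hom(V,L)$, with coordinate ring $\Sym V$. The space of lines in $E$ is $\PP=G/P$, with base point $o$. We identify homogeneous vector bundles on $\PP$ with their fibers at $o$, which are $P$-modules. Thus $L=\cO(-1)$, the module $V=E/L$ is the tautological quotient bundle, and
\[\Omega=L\otimes V^*,\qquad \omega=L^n\otimes\det V^*=L^{n+1}\otimes\det E^*.\]

For a homogeneous bundle $B$, let $M(B)$ be the continuous dual of the completion of $B^*$ along $o$. This is a rational $P$-module, namely the generalized Verma module $\mathrm{Dist}(G)\otimes_{\mathrm{Dist}(P)}B$. For two homogeneous bundles put
\[\cE(A,B)=\RHom_P(A,M(B)).\]
Trivializing over the open cell identifies $M(L^y\otimes\Sch_\kappa V)$ with $\Sch_\kappa V\otimes D(V)$ as a $\GL(V)$-module. Write $\exp(v)=\sum_i v^{(i)}$ for a formal vector $v\in V$. For $u\in U$ and $\tau=1+uv$ we have
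\[\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}=\begin{pmatrix}1&0\\v/\tau&1\end{pmatrix}\begin{pmatrix}\tau&u\\0&1-vu/\tau\end{pmatrix},\]
so the action of $U$ is given by the generating function
\begin{equation}\label{action}
u\cdot\big(\beta\otimes\exp(v)\big)=\tau^y\ \Sch_\kappa(1-vu/\tau)(\beta)\otimes\exp(v/\tau).
\end{equation}
Since $\tau^y=\sum_i\binom yi(uv)^i$, this formula makes sense over $R$ with $y=-x-1$. It defines an action, because it does so for every integer $x$. The corresponding coaction of $\Sym V$ is natural in $V$ and preserves the total degree in $V$.

\begin{definition}\label{shape}
Let $\theta=\nu/\kappa$ have $d\geq 1$ boxes. Let $\mathcal K^\bullet$ be the part of degree $|\nu|$ of the normalized Hochschild complex of $U$ with coefficients in the module \eqref{action}, where $y=-x-1$. As a functor of $V$,
\[\mathcal K^j=R\otimes\bigoplus_{\substack{i_0+\dots+i_j=d\\ i_0\geq0,\ i_1,\dots,i_j\geq1}}\Sch_\kappa\otimes D^{i_0}\otimes\Sym^{i_1}\otimes\dots\otimes\Sym^{i_j}.\]
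The differential is the alternating sum of the reduced coaction and the reduced comultiplications. Fix a projective resolution $\mathcal P_\bullet\to\W_\nu$ as in (F3), taking $\W_\nu$ itself if $\nu$ has one row. We define $C^\theta_k(x)$ to be the term of cohomological degree $d-k$ in the total complex of $\Hom(\mathcal P_\bullet,\mathcal K^\bullet)$.
\end{definition}

The terms of $C^\theta_\bullet(x)$ are sums of weight spaces, so they are finite free $R$-modules. The entries of the differentials have degree at most $d$ in $x$. The group $P$ is the product of the center of $G$ and $\GL(V)\ltimes U$. Hence \eqref{rank} gives, for every $m\in\Z$ and every $n\geq\ell(\nu)$,
\begin{equation}\label{verma}
C^\theta_\bullet(m)\simeq\cE\big(L^{-m-d-1}\otimes\W_\nu V,\ L^{-m-1}\otimes\Sch_\kappa V\big)[d].
\end{equation}

The next lemma compares the two definitions. It is in the spirit of the resolutions of two-rowed shapes of Akin and Buchsbaum \cite{AB85}.

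\begin{lemma}\label{row}
One has $C^{(d)}_\bullet(x)\cong C_\bullet(x,1^d)$. Moreover, if $n=1$, $e=d+w-1$, and $m\in\Z$, then
\[C_\bullet(m,1^{d-1},w)\simeq\cE\big((\Sym^{w-1}E)^*\otimes L^{-m-d-1}\otimes V^e,\ L^{-m-1}\big)[d].\]
\end{lemma}

\begin{proof}
The functor $\Hom(D^e,-)$ is evaluation at $V=\Z$. In this case $M=M(L^y)$ has a basis $v_0,v_1,\dots$, and \eqref{action} reads
\[u\cdot v_i=\sum_j\binom{y-i+j}{j}u^jv_{i-j}.\]
The complex $C^{(e)}_\bullet(x)$ has the basis $v_{i_0}[u^{i_1}|\cdots|u^{i_j}]$ with $i_0+\dots+i_j=e$. Put
\[f_T=(-1)^{i_1+\dots+i_j}\,v_{i_0}[u^{i_1}|\cdots|u^{i_j}],\qquad T=\{i_l+\dots+i_j:1\leq l\leq j\}.\]
The comultiplications give the terms of Definition \ref{arith} in which $t$ lies below an element of $T$. The coaction gives the other terms, because
\[\binom{y-e+t}{t-s}=(-1)^{t-s}\binom{x+e-s}{t-s}.\]
This proves the first assertion.

Up to a shift, $C_\bullet(m,1^{d-1},w)$ is the quotient of $C_\bullet(m,1^e)$ by the span of the basis elements with $j\geq1$ and $i_j<w$. Let $J\subset\Z[u]$ consist of the polynomials of degree less than $w$. This is a submodule of the regular representation, isomorphic to $\Sym^{w-1}E$ as a graded $U$-module. The terms of the quotient with $j\geq1$ form the degree $e$ part of the normalized two-sided cobar complex of $M$ and $\Z[u]/J$, which computes $\RG(U,M\otimes\Z[u]/J)$. The coaction identifies $M$ with $\RG(U,M\otimes\Z[u])$. The quotient, with $j$ as its cohomological degree, is therefore the degree $e$ part of
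\[\operatorname{Cone}\big(\RG(U,M\otimes\Z[u])\to\RG(U,M\otimes\Z[u]/J)\big)[-1]\simeq\RG(U,M\otimes J).\]
This is the second assertion.
\end{proof}

Call a bounded complex of finite free $R$-modules \emph{admissible} if its evaluation at every $z\in\CC\setminus\Z$ is exact. Admissibility is preserved by duals, by shifts, and by the substitutions $x\mapsto c-x$ with $c\in\Z$.

\begin{lemma}\label{admissible}
The complexes $C_\bullet(x,\underline w)$ and $C^\theta_\bullet(x)$ are admissible. More precisely, the following hold over $\CC$.
\begin{enumerate}
\item[$i)$] $C_\bullet(z,\underline w)$ fails to be exact precisely when $N\in\{0,1,\dots,w_d-1\}$.
\item[$ii)$] $C^\theta_\bullet(z)$ is exact unless $z$ is an integer smaller than $\ell(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=w_d=\min S$. The $f_T$ with $T\not\subseteq\{w\}$ span a subcomplex. This subcomplex is the cone of the map $f_T\mapsto\pm\binom{\min T}{w}f_{T\cup\{w\}}$, defined for nonempty $T$ not containing $w$, so it is exact over $\CC$. The quotient is the two-term complex with differential $\binom Nw$. This proves $i)$.

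For $ii)$, take $n=\ell(\nu)$ and $y=-z-1$. Let $M$ be the generalized Verma module of $\mathfrak{gl}_{n+1}(\CC)$ with highest weight $(y,\kappa)$. The action of $U$ on $M$ is given by \eqref{action}, since this is true for integer $y$ and both actions depend polynomially on $y$. The homology of $C^\theta_\bullet(z)$ is thus the multiplicity space of the Levi module with highest weight $(y-d,\nu)$ in $H^*(\operatorname{Lie}U,M)$. By the Casselman--Osborne theorem \cite{CO}, it vanishes unless $(y-d,\nu)$ and $(y,\kappa)$ define the same infinitesimal character, that is, unless
\[(y-d,\nu_1-1,\dots,\nu_n-n)\quad\text{is a permutation of}\quad(y,\kappa_1-1,\dots,\kappa_n-n).\]
As $d\geq1$, this forces $y=\nu_i-i$ for some $i\leq n$. Then $z=i-1-\nu_i$ is an integer smaller than $n$.
\end{proof}

\section{Main results}\label{results}

This section proves Theorems \ref{main} and \ref{weights}. Lemmas \ref{smith} and \ref{rigid} reduce isomorphisms over $R$ to isomorphisms of homology groups at large integers. Lemmas \ref{diagonal}, \ref{interpolation}, and \ref{grass} provide the geometry needed at those integers.

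The ring $R$ is a Pr\"ufer domain, and its maximal ideals are the ideals $\mathfrak m_{p,\alpha}=\{g:g(\alpha)\in p\Z_p\}$, for $p$ prime and $\alpha\in\Z_p$ \cite[Chapters V and VI]{CC}. For an ideal $I$, write $I(m)\subseteq\Z$ for its image under evaluation at $m$. We need the strong Skolem property in the following form: for finitely generated ideals $I$ and $J$,
\begin{equation}\label{skolem}
I(m)=J(m)\text{ for all }m\gg0\quad\Longrightarrow\quad I=J.
\end{equation}
Indeed, one may assume that $I\subseteq J\neq0$ and write $I=JK$. Then $K(m)=\Z$ for $m\gg0$. Since $K$ is finitely generated and the large integers are dense in every $\Z_p$, no maximal ideal contains $K$.

The first lemma is closely related to the stacked bases property, which is studied for rings of integer valued polynomials in \cite{BC,Chen}. We include a direct proof of the statement that we need. An elementary operation adds a multiple of a row or column to another one.

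\begin{lemma}\label{smith}
Let $0\neq f\in R$, and suppose that all complex roots of $f$ are integers. Every matrix over $\bar R=R/(f)$ can be transformed by elementary operations into a diagonal matrix in which each diagonal entry divides the next.
\end{lemma}

\begin{proof}
By induction on the size, it suffices to reach a matrix whose $(1,1)$ entry divides all entries. Lift the matrix to a nonzero matrix $\phi$ over $R$, and let $I$ be the invertible ideal generated by its entries. For each root $z$ of $f$, the entries generate the base change of $I$ along evaluation at $z$, which is isomorphic to $\Z$. Elementary operations with integer coefficients turn the $(1,1)$ entry into a generator of this group. Evaluation at the roots is a surjection $R\to\prod_z\Z$, so we can arrange this for all roots at once. Writing $(\phi_{11})=JI$, we then have $J(z)=\Z$ for every root $z$.

The ideal $K=J+(f)$ generates the unit ideal of $\Q[x]$, so it contains an integer $h\geq1$. For each prime $p\mid h$, the compact set $\{\alpha\in\Z_p:K\subseteq\mathfrak m_{p,\alpha}\}$ contains no root of $f$. Choose $k\geq1$ such that $v_p(f(\alpha))\leq k$ on all these sets. Then $K^k+(f)$ and $K^{k+1}+(f)$ have the same value at every integer, so they are equal by \eqref{skolem}. Hence $K^k\bar R$ is a finitely generated idempotent ideal, and it is generated by an idempotent $\epsilon$.

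In the factor $\epsilon\bar R$ the ideal $J$ becomes the unit ideal, so $\phi_{11}$ already divides all entries. The factor $(1-\epsilon)\bar R$ is a quotient of $R/(h^k)$. By Mahler's theorem, $R/(p^j)$ is the ring of locally constant functions $\Z_p\to\Z/p^j$. A matrix over the second factor therefore comes from a matrix over a finite product of rings $\Z/p^j$, where the assertion is classical. Operations over the two factors can be performed independently, which completes the proof.
\end{proof}

\begin{lemma}\label{rigid}
Let $C_\bullet$ and $C'_\bullet$ be admissible, and suppose that $H_k(C_\bullet(m))\cong H_k(C'_\bullet(m))$ for all $k$ and all $m\gg0$. Then $C_\bullet\simeq C'_\bullet$. If $C_k$ and $C_k'$ have the same rank for every $k$, then $C_\bullet\cong C'_\bullet$.
\end{lemma}

\begin{proof}
We begin with two consequences of Lemma \ref{smith}. First, if $\mathfrak a$ is an invertible module and $f$ is as in that lemma, then $\mathfrak a/f\mathfrak a\cong R/(f)$. Indeed, this module is a sum of cyclic modules with nested annihilators, and it is locally free of rank one.

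Second, we recover the Steinitz property: a projective module $Z$ of rank $r\geq1$ is isomorphic to $R^{r-1}\oplus\det Z$. Since $R$ is Pr\"ufer, $Z$ is a sum of invertible ideals, so it suffices to consider $I\oplus J$. After rescaling, $I$ contains an integer $h\geq2$. If $g$ lifts a generator of $J^{-1}/hJ^{-1}$, then $gJ+(h)=R$. Thus $I+gJ=R$, and $I\oplus J\cong R\oplus IJ$.

Now let $Z_k$ and $B_k$ be the cycles and the boundaries of $C_\bullet$. They are finitely generated projective modules, because $R$ is Pr\"ufer. Hence $C_k\cong Z_k\oplus B_{k-1}$, and $C_\bullet$ is the direct sum of the two-term complexes $B_k\hookrightarrow Z_k$. By admissibility, $fZ_k\subseteq B_k$ for some $f$ as in Lemma \ref{smith}. In particular $Z_k$ and $B_k$ have the same rank $r_k$, and these numbers are determined by the ranks of the terms. After adding summands $R\xrightarrow{1}R$ to the two complexes if necessary, we may assume that they have the same numbers $r_k$. We show that they are then isomorphic.

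Suppose that $r=r_k\geq1$. Write $Z_k=R^{r-1}\oplus\mathfrak a_k$, and choose a basis of $Z_k/fZ_k$ compatible with this decomposition. Elementary automorphisms of $Z_k/fZ_k$ lift to automorphisms of $Z_k$, since the summands are projective. Apply Lemma \ref{smith} to a matrix whose columns generate $B_k/fZ_k$. After an automorphism of $Z_k$ we obtain
\[B_k=I_1\oplus\dots\oplus I_{r-1}\oplus I_r\mathfrak a_k,\qquad I_1\supseteq\dots\supseteq I_r\ni f,\]
with finitely generated ideals $I_j$. If $f(m)\neq0$, then $H_k(C_\bullet(m))\cong\bigoplus_j\Z/I_j(m)$. The uniqueness of invariant factors and \eqref{skolem} show that the ideals $I_j$ are the same for both complexes. Finally,
\[\det B_k\cong I_1\cdots I_r\otimes\det Z_k\qquad\text{and}\qquad\det Z_{k+1}\otimes\det B_k\cong R.\]
By induction on $k$, the modules $\mathfrak a_k=\det Z_k$ are also isomorphic for the two complexes.
\end{proof}

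We turn to the geometry. We write $\RG_G$ for equivariant cohomology, and $\RG_{G,\Delta}$ for equivariant cohomology with supports in the diagonal $\Delta\subset\PP\times\PP$.

\begin{lemma}\label{diagonal}
Let $A$ and $B$ be homogeneous bundles on $\PP$, and put $\cF=A^*\boxtimes(B\otimes\omega)$.
\begin{enumerate}
\item[$i)$] Tensoring both $A$ and $B$ with $\det E$ does not change $\cE(A,B)$. For every $G$-module $Y$ that is finite free over $\Z$,
\[\cE(Y\otimes A,B)\simeq\cE(Y\otimes B^*\otimes\omega^{-1},\ A^*\otimes\omega^{-1}).\]
\item[$ii)$] Write $E=L_1\oplus L_2\oplus E'$ with $L_1$ and $L_2$ of rank one. Suppose that for $j=1$ or for $j=2$, all weights of $\GL(L_j)$ on the fiber of $\cF$ at $(L_1,L_2)$ are negative. Then
\[\cE(A,B)\simeq\RG\big(G,\ \RG(\PP,A^*)\otimes\RG(\PP,B\otimes\omega)\big)[n].\]
\end{enumerate}
\end{lemma}

\begin{proof}
The local cohomology of $B\otimes\omega$ along $o$ is concentrated in degree $n$, and the residue pairing identifies it with $M(B)$. This identification is $P$-equivariant, because the residue is independent of coordinates \cite[III.9]{Hartshorne}. Since $\PP\times\PP=G\times^P\PP$ and $\Delta=G\times^P o$, we obtain
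\begin{equation}\label{local}
\cE(A,B)=\RG\big(P,A^*\otimes H^n_o(\PP,B\otimes\omega)\big)\simeq\RG_{G,\Delta}(\PP\times\PP,\cF)[n].
\end{equation}
The bundle $\cF$ does not change when $A$ and $B$ are both tensored with $\det E$. The exchange of the two factors commutes with $G$ and preserves $\Delta$. It carries $Y^*\otimes\cF$ to $Y^*\otimes\big((B\otimes\omega)\boxtimes A^*\big)$. This proves $i)$.

The complement of $\Delta$ is $G/H$, where
\[H=\big(\GL(L_1)\times\GL(L_2)\times\GL(E')\big)\ltimes U',\qquad U'=\Hom(E',L_1\oplus L_2).\]
Its equivariant cohomology is $\RG(H,F)$, where $F$ is the fiber in $ii)$. The weights of $\GL(L_j)$ on the coordinate ring of $U'$ are at most zero. Hence the Hochschild complex of $U'$ with coefficients in $F$ has only negative weights. The normal subgroup $\GL(L_j)\ltimes U'$ therefore has no cohomology with coefficients in $F$, and neither does $H$. So the supports in \eqref{local} can be dropped, and the K\"unneth formula gives $ii)$.
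\end{proof}

\begin{lemma}\label{interpolation}
The following hold.
\begin{enumerate}
\item[$i)$] If $X\in D^b(\Pol_e)$, $k\geq0$, and $n\geq\max(e,k)$, then $\RG(\PP,X(\Omega)(k))$ is the value at $E^*$ of an object of $D^b(\Pol_k)$.
\item[$ii)$] The right side of \eqref{stable} is independent of $n\geq\ell(\lambda)$. For $\kappa=\emptyset$ its cohomology is $H^*_{st}(\Sch_\lambda\Omega)$.
\item[$iii)$] If $\theta=\nu/\kappa$ has $d\geq1$ boxes and $m\geq\ell(\nu)$, then
\[C^\theta_\bullet(m)\simeq\RG_{st}(\nu+1^m;\kappa)[m+d].\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part $i)$ is a form of the stabilization in \cite{RV}. By (F2) and (F3), we may assume that $X$ is a tensor product of exterior powers. The Koszul complex gives a finite right resolution of $X(\Omega)(k)$ with terms $Z_j(E^*)\otimes\cO(k-j)$, where $Z_j\in\Pol_j$ and $0\leq j\leq e$. Since $k-j\geq-n$, the cohomology of such a term is $(Z_j\otimes\Sym^{k-j})(E^*)$ if $j\leq k$, and zero otherwise.

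By Frobenius reciprocity, the right side of \eqref{stable} is
\[\RG\big(P,\Sch_\kappa E\otimes\Sch_\lambda\Omega(|\kappa|)\big)\simeq\RHom_{\GL(V)}\big(\W_\lambda V,\ \RG(U,\Sch_\kappa(\Z\oplus V))\big).\]
In degree $|\lambda|$, the normalized Hochschild complex is a bounded complex of polynomial functors of $V$. So \eqref{rank} gives the independence of $n$. The statement for $\kappa=\emptyset$ follows from $i)$ with $k=0$.

For $iii)$, put $\lambda=\nu+1^m$. By $ii)$ and \eqref{verma} we may take $n=m$, so that $\Sch_\lambda\Omega=\Sch_\nu\Omega\otimes\omega$. For the bundles $A$ and $B$ in \eqref{verma} we then have
\[A^*=\Sch_\lambda\Omega(|\kappa|)\otimes\det E,\qquad B\otimes\omega=\Sch_\kappa V\otimes\det E^*.\]
The fiber of $\cF$ at $(L_1,L_2)$ is
\[L_1^{m+d}\otimes\Sch_\lambda\big((E/L_1)^*\big)\otimes\Sch_\kappa(E/L_2).\]
All its weights for $\GL(L_2)$ are negative, because $\lambda$ has $n$ rows. By Kempf's vanishing theorem, $\RG(\PP,\Sch_\kappa V)=\Sch_\kappa E=\W_\kappa(E^*)^*$. Lemma \ref{diagonal} $ii)$ now gives $\cE(A,B)\simeq\RG_{st}(\lambda;\kappa)[m]$.
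\end{proof}

Consider a Grassmannian $\mathrm{Gr}$ over $\Z$ whose tautological subbundle $\cR$ and quotient bundle $\cQ$ both have rank at least $e$. For $X,Y\in D^b(\Pol_e)$, put
\[\langle X,Y\rangle=\RG\big(\mathrm{Gr},X(\cR)\otimes Y(\cQ^*)\big)[e].\]
The bundles $\Sch_\mu\cQ$ and the shifted bundles $\Sch_{\mu'}\cR[|\mu|]$ form dual exceptional collections. This is \cite[Theorem 1.5]{BLV} over every field and \cite[Theorem 1.6]{Efimov} over $\Z$. For partitions $\lambda$ and $\mu$ of $e$, it says that
\begin{equation}\label{kapranov}
\langle\Sch_\lambda,\W_\mu\rangle\simeq\begin{cases}\Z&\text{if }\mu=\lambda',\\0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is a formal consequence. Compare the description of Koszul duality in \cite{Efimov}.

\begin{lemma}\label{grass}
For every partition $\lambda$ of $e$ and all $X,Y\in D^b(\Pol_e)$,
\[\langle X,\W_{\lambda'}\rangle\simeq\RHom(\W_\lambda,X)\qquad\text{and}\qquad\langle\Sch_\lambda,Y\rangle\simeq\RHom(Y,\Sch_{\lambda'})^\vee.\]
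\end{lemma}

\begin{proof}
By (F2) and \eqref{kapranov}, the canonical maps
\[\langle\W_\lambda,\W_{\lambda'}\rangle\longrightarrow\langle\Sch_\lambda,\W_{\lambda'}\rangle\longrightarrow\langle\Sch_\lambda,\Sch_{\lambda'}\rangle\]
are isomorphisms, and all three terms are $\Z$. Functoriality thus gives morphisms of cohomological functors
\[\Ext^i(\W_\lambda,X)\to H^i\langle X,\W_{\lambda'}\rangle,\qquad\Ext^i(Y,\Sch_{\lambda'})\to H^i\big(\langle\Sch_\lambda,Y\rangle^\vee\big).\]
By (F1) and \eqref{kapranov}, they are isomorphisms for $X=\Sch_\mu$ and for $Y=\W_\mu$. By (F2), they are always isomorphisms. The lemma follows, since a perfect complex of abelian groups is determined by its cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{admissible} and \ref{rigid}, it suffices to prove $i)$ and $ii)$ after evaluation at every integer $m\geq\ell(\nu)$. The last assertion of the theorem then also follows from Lemma \ref{rigid}, because the ranks agree when $\theta^\circ=\theta$. Step 1 proves $i)$, and Steps 2 and 3 prove $ii)$.

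\smallskip
\noindent\textbf{Step 1.} Take $n=b$, and let $A$ and $B$ be the bundles in \eqref{verma}. Since $V$ has rank $b$, we have $\Sch_\nu(V^*)\otimes(\det V)^a\cong\Sch_{\nu^c}V$ and $\W_\kappa(V^*)\otimes(\det V)^a\cong\W_{\kappa^c}V$. Therefore
\begin{align*}
B^*\otimes\omega^{-1}\otimes(\det E)^{a-1}&\cong L^{m+a-b}\otimes\W_{\kappa^c}V,\\
A^*\otimes\omega^{-1}\otimes(\det E)^{a-1}&\cong L^{m+d+a-b}\otimes\Sch_{\nu^c}V.
\end{align*}
These are the bundles in \eqref{verma} for the shape $\theta^\circ$ and the integer $-m-d-a+b-1$. Lemma \ref{diagonal} $i)$ gives $C^\theta_\bullet(m)\simeq C^{\theta^\circ}_\bullet(-m-d-a+b-1)$.

\smallskip
\noindent\textbf{Step 2.} Put $\lambda=\nu+1^m$, so that $|\lambda|-|\kappa|=m+d$, and take $n\geq|\lambda|$. By Lemma \ref{interpolation} $i)$ there are $X\in D^b(\Pol_{|\kappa|})$ and $Y\in D^b(\Pol_{|\lambda|})$ with
\[X(E^*)=\RG\big(\PP,\Sch_\lambda\Omega(|\kappa|)\big),\qquad Y(E^*)=\RG\big(\PP,\W_{\kappa'}\Omega(|\lambda|)\big).\]
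Consider the scheme of flags $\cR_n\subset\cR_{n+1}$ in $\Z^{2n+1}$, with quotient bundles $\cQ_{n+1}\to\cQ_n$. The subscripts denote ranks. Put $\mathcal L=\cR_{n+1}/\cR_n=\ker(\cQ_{n+1}\to\cQ_n)$. We compute in two ways the cohomology of
\[\Sch_\lambda\cR_n\otimes\mathcal L^{-m-d}\otimes\W_{\kappa'}(\cQ_n^*).\]
Forgetting $\cR_n$ defines a $\PP^n$-bundle over a Grassmannian, with $E^*=\cR_{n+1}$, $\cO(1)=\mathcal L$, and $\Omega=\cR_n\otimes\mathcal L^{-1}$. The derived direct image is $X(\cR_{n+1})\otimes\W_{\kappa'}(\cQ_n^*)$. Forgetting $\cR_{n+1}$ defines another $\PP^n$-bundle, with $E=\cQ_{n+1}$, $\cO(-1)=\mathcal L$, and $\Omega=\cQ_n^*\otimes\mathcal L$. The derived direct image is now $\Sch_\lambda\cR_n\otimes Y(\cQ_{n+1}^*)$. Thus
\[\langle X,\W_{\kappa'}\rangle[-|\kappa|]\simeq\langle\Sch_\lambda,Y\rangle[-|\lambda|].\]
Since $\RHom(\W_\kappa,X)=\RG_{st}(\lambda;\kappa)$, Lemmas \ref{grass} and \ref{interpolation} $iii)$ give
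\begin{equation}\label{steptwo}
C^\theta_\bullet(m)\simeq\RG_{st}(\lambda;\kappa)[m+d]\simeq\RHom(Y,\Sch_{\lambda'})^\vee.
\end{equation}
For $\kappa=\emptyset$, the second equivalence is a form of the relation between stable cohomology and Koszul--Ringel duality in \cite[Theorem 1.1]{RV2}.

\smallskip
\noindent\textbf{Step 3.} Keep $n\geq|\lambda|$, and now put $A=L^m\otimes\W_{\nu'}V$ and $B=L^{m+d}\otimes\Sch_{\kappa'}V$. We have $\lambda'=(m,\nu')$ and $B^*=\W_{\kappa'}\Omega(|\lambda|)$. Kempf's vanishing theorem and Serre duality give
\[\RG(\PP,A^*)=\Sch_{\lambda'}(E^*),\qquad\RG(\PP,B\otimes\omega)[n]\simeq Y(E^*)^\vee.\]
The fiber of $A^*\boxtimes(B\otimes\omega)$ at $(L_1,L_2)$ is
\[L_1^{-m}\otimes\Sch_{\nu'}\big((E/L_1)^*\big)\otimes L_2^{m+d+n}\otimes\Sch_{\kappa'}(E/L_2)\otimes\det(E/L_2)^*.\]
Its weights for $\GL(L_1)$ are at most $-m+\ell(\kappa)-1<0$. By Lemma \ref{diagonal} $ii)$ and \eqref{verma},
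\[\RHom(Y,\Sch_{\lambda'})\simeq\cE(A,B)\simeq C^{\theta'}_\bullet(-m-d-1)[-d].\]
Together with \eqref{steptwo}, this gives $C^\theta_\bullet(m)\simeq C^{\theta'}_\bullet(-m-d-1)^\vee[d]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
For $i)$, take $n=1$ and $e=d+w-1$. Put $A=L^{-m-d-1}\otimes V^e$ and $B=L^{-m-1}$. Since $\omega=L\otimes V^{-1}$, we have
\[B^*\otimes\omega^{-1}\otimes(\det E)^{e-1}=L^{m+e-1}\otimes V^e,\qquad A^*\otimes\omega^{-1}\otimes(\det E)^{e-1}=L^{m+d+e-1}.\]
These are $A$ and $B$ with $m$ replaced by $-m-d-e=-m-2d-w+1$. Apply Lemma \ref{row} and Lemma \ref{diagonal} $i)$ with $Y=(\Sym^{w-1}E)^*$. They show that the two complexes in $i)$ have isomorphic homology at every integer. By Lemmas \ref{admissible} and \ref{rigid}, the complexes are isomorphic.

For $ii)$ and $iii)$ we use $N$ as the variable. By Lemma \ref{admissible} $i)$, the only possible reflection is $N\mapsto w_d-1-N$. We first record a necessary condition.
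\begin{itemize}
\item[$(*)$] If $w_d=1$ and $\underline w$ is symmetric, then every prime power $p^k$ that divides an element of $S$ belongs to $S$.
\end{itemize}
Indeed, the entries of the top differential are $\binom Nt$ for $t\in S$. If $p^k\mid t$, then $\binom{-p^k}{t}=\pm\binom{t+p^k-1}{t}$ is prime to $p$ by Lucas' theorem. By symmetry, the top differential is also nonzero modulo $p$ at $N=p^k$, and this forces $p^k\in S$.

\smallskip
\noindent\textbf{Necessity in $ii)$.} Here $S=\{b,s\}$ with $s=a+b$, and
\[H_0=R\Big/\left(\binom sa,\binom{N-b}{a}\right).\]
For $0\leq j<a$, compare the value $N=b+j$ with its reflection $N=-1-j$. It follows that $\binom sa$ divides $\binom{-1-j-b}{a}=\pm\binom{s+j}{a}$. Taking the finite difference of order $a-1$ in $j$, we find that $\binom sa$ divides $s$. Hence $a=1$ or $b=1$. If $b=1$, then $s$ is prime by $(*)$.

\smallskip
\noindent\textbf{Necessity in $iii)$.} Here $S=\{1,2,s\}$ with $s=a+2$. By $(*)$, either $s=4$ or $s$ is an odd prime. If $s=4$, the nonzero entries of the middle differential are, up to sign,
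\[N-1,\quad\binom{N-1}3,\quad\binom{N-2}2,\quad2,\quad4,\quad6.\]
They are all even at $N=-1$, but not at $N=1$. So $s$ is an odd prime, and $H_0=R/\big(2,\binom{N-2}{a}\big)$. This module vanishes at $N=s$, so it vanishes at $N=-s$. Thus $\binom{-s-2}{a}=\pm\binom{2a+3}{a}$ is odd, which means that no power of $2$ occurs in the binary expansions of both $a$ and $a+3$.

Let $2^k$ be the largest power of $2$ occurring in $a+3$. Then $k\geq2$ and $a<2^k\leq a+3$. As $a$ is odd, it equals $2^k-1$ or $2^k-3$. In the first case $2^1$ would occur in both expansions. Hence $s=2^k-1$.

\smallskip
\noindent\textbf{Sufficiency.} The pair $(1,b)$ is covered by $i)$. In the other cases $w_d=1$. By Lemma \ref{rigid}, it suffices to show that the homology at a nonzero integer $N$ depends only on $|N|$. The complex is the cone of the injective chain map $f_T\mapsto\pm(\min T)f_{T\cup\{1\}}$, where $1\notin T$ and $\min\emptyset$ means $N$. So it is quasi-isomorphic to the cokernel of this map.

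For $S=\{1,s\}$ with $s$ prime, the cokernel is
\[\Z/N\xrightarrow{\ \binom{N-1}{s-1}\ }\Z/s.\]
By Lucas' theorem, the map is nonzero exactly when $s\mid N$. For $S=\{1,2,s\}$ with $s=2^k-1$ prime, the cokernel is
\[\Z/N\xrightarrow{\ \left(N-1,\ \binom{N-1}{s-1}\right)\ }\Z/2\oplus\Z/s\xrightarrow{\ \left(\binom{N-2}{s-2},\ 0\right)\ }\Z/2.\]
The three components that depend on $N$ are nonzero exactly when $2\mid N$, when $s\mid N$, and when $N\equiv\pm1\pmod{2^k}$, respectively. In both complexes all terms are cyclic, and the orders of the images are unchanged under $N\mapsto-N$. So the homology is unchanged as well.
\end{proof}

\section{Applications and Future Work}\label{applications}

It remains to translate Theorem \ref{main} into statements on stable sheaf cohomology.

\begin{proof}[Proof of Theorem \ref{cohomology}]
The isomorphism in $i)$ is Lemma \ref{interpolation} $iii)$. The groups are finite by Lemma \ref{admissible} $ii)$.

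For $ii)$, apply Theorem \ref{main} $i)$ to $\theta$, and then Theorem \ref{main} $ii)$ to $\theta^\circ$. The two reflections compose to a translation:
\begin{equation}\label{anti}
C^\theta_\bullet(x)\simeq C^{\tilde\nu/\tilde\kappa}_\bullet(x+a-b)^\vee[d].
\end{equation}
Evaluate at $m$, and note that $m'\geq a\geq\ell(\tilde\nu)$. All homology groups are finite by $i)$, so the universal coefficient theorem gives
\[H_{m+d-i}\big(C^\theta_\bullet(m)\big)\cong\Ext^1_\Z\big(H_{i-m-1}(C_\bullet^{\tilde\nu/\tilde\kappa}(m')),\Z\big)\cong H_{st}^{m+m'+d+1-i}(\tilde\nu+1^{m'};\tilde\kappa).\]
The special case is obtained for $\nu=(a^b)$, $\kappa=\emptyset$, and $m=b+c$. Then $\tilde\nu=(b^a)$, $\tilde\kappa=\emptyset$, and $m'=a+c$.

For $iii)$, recall that the entries of the differentials of $C^{\theta'}_\bullet(x)$ are integer combinations of the $\binom xj$ with $j\leq d$. By Lucas' theorem, their values modulo $p$ depend only on $x$ modulo $p^r$. Since $m'\equiv-m-d-1\pmod{p^r}$, Theorem \ref{main} $ii)$ gives
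\[C^\theta_\bullet(m)\otimes\kk\simeq\big(C^{\theta'}_\bullet(m')\otimes\kk\big)^\vee[d].\]
Now apply Lemma \ref{interpolation} $iii)$ to both sides.
\end{proof}

\begin{remark}
Over a field $\kk$, the equivalence \eqref{anti} shows that $H^i_{st}(\nu+1^m;\kappa)_\kk$ is dual to $H_{st}^{m+m'+d-i}(\tilde\nu+1^{m'};\tilde\kappa)_\kk$. For a single row this is \cite[Theorem 6.12]{RV}. For a single column, Theorem \ref{main} $ii)$ and Lemma \ref{row} recover the formula of \cite[Theorem 5.7(2)]{RV} for two column partitions in terms of $C_\bullet(-m-d-1,1^d)$. For $\kappa=\emptyset$, the periodicity in $m$ used in the proof of $iii)$ was established in \cite[Theorem 1.2]{RV2}.
\end{remark}

We leave two questions open. First, our isomorphisms over $R$ come from Lemma \ref{rigid} and are not given by formulas. It would be interesting to have explicit matrices in Theorem \ref{weights} $i)$ like those found in \cite{FRRY} for $w=1$. Second, Theorem \ref{weights} determines the symmetric sequences of length at most two, but not those of arbitrary length. By part $iii)$, any complete list has to involve the Mersenne primes.

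\begin{thebibliography}{99}

\bibitem{AB85} K. Akin and D. A. Buchsbaum, \emph{Characteristic-free representation theory of the general linear group}, Adv. Math. \textbf{58} (1985), 149--200.

\bibitem{AB88} K. Akin and D. A. Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II. Homological considerations}, Adv. Math. \textbf{72} (1988), 171--210.

\bibitem{Arkhipov} S. M. Arkhipov, \emph{Semi-infinite cohomology of associative algebras and bar duality}, Internat. Math. Res. Notices (1997), no. 17, 833--863.

\bibitem{BC} J. Boulanger and J.-L. Chabert, \emph{Integer-valued polynomials, Pr\"ufer domains and the stacked bases property}, arXiv:1810.03898.

\bibitem{BLV} R.-O. Buchweitz, G. J. Leuschke, and M. Van den Bergh, \emph{On the derived category of Grassmannians in arbitrary characteristic}, Compos. Math. \textbf{151} (2015), 1242--1264; arXiv:1006.1633.

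\bibitem{CC} P.-J. Cahen and J.-L. Chabert, \emph{Integer-valued polynomials}, Math. Surveys Monogr. 48, Amer. Math. Soc., 1997.

\bibitem{CO} W. Casselman and M. S. Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compos. Math. \textbf{31} (1975), 219--227.

\bibitem{Chen} X. Chen, \emph{Stacked-bases properties, maximal ideals and polynomial closures of rings of integer-valued polynomials}, arXiv:2611.00906.

\bibitem{Efimov} A. I. Efimov, \emph{Derived categories of Grassmannians over integers and modular representation theory}, Adv. Math. \textbf{304} (2017), 179--226; arXiv:1410.7462.

\bibitem{FRRY} L. Fiorindo, E. Reed, S. Roshan Zamir, and H. Yu, \emph{A uniform identification of stable sheaf cohomology}, arXiv:2309.17416.

\bibitem{GRV} Z. Gao, C. Raicu, and K. VandeBogert, \emph{Some questions arising from the study of cohomology on flag varieties}, arXiv:2308.04334.

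\bibitem{Hartshorne} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{Kempf} G. Kempf, \emph{The Grothendieck--Cousin complex of an induced representation}, Adv. Math. \textbf{29} (1978), 310--396.

\bibitem{Krause} H. Krause, \emph{Homological theory of representations}, Cambridge Stud. Adv. Math. 195, Cambridge Univ. Press, 2022.

\bibitem{RV} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology on flag varieties}, arXiv:2306.14282.

\bibitem{RV2} C. Raicu and K. VandeBogert, \emph{Stable sheaf cohomology and Koszul--Ringel duality}, arXiv:2509.08923.

\bibitem{Soergel} W. Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory \textbf{2} (1998), 432--448.

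\end{thebibliography}

\end{document}
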